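\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{as}[thm]{Assumption}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{specialcase}[thm]{Special case}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\epl}{\diamond}
\newcommand{\bepl}{\mathbin{\diamond_b}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator*{\colim}{colim}

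\title{Plethysm Monoids and Plus Constructions by Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaufmann and Monaco showed that if a Feynman category is the plus construction of a unique factorization category, then the strong monoidal functors out of it are the monoids for a plethysm product. We give a short proof which starts from the definitions and includes the construction of the monoidal structure. It is modeled on the fact that a Dirichlet convolution of multiplicative functions is multiplicative. The only combinatorial input is that a factorization of a tensor product of morphisms splits uniquely, which we obtain by a coloring argument.
\end{abstract}

\maketitle

\section{Introduction and Overview}

\subsection{Introduction}
An operad is a monoid for the substitution product of species \cite{Joy81,Kel05}, and a properad is a monoid for Vallette's connected composition product \cite{Val07}. Kaufmann and Monaco traced both facts to one cause. The Feynman categories \cite{KW17} governing these structures are plus constructions of unique factorization categories (UFCs), in a sense \cite{KM26} that extends the construction of Baez and Dolan \cite{BD98}. The main theorem of \cite[\S9.3]{KM24} says that whenever a Feynman category has the form $\cF=\cM^+$ for a UFC $\cM$, the $\cF$-ops correspond to the non-unital monoids for the basic element plethysm. We reprove this as Theorem~\ref{thm:main}, in the form of an equivalence of categories.

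The original proof passes through a theory of factorizable bimodules. It uses a coend computation to factor a plethysm of bimodules \cite[\S5.4]{KM24}, carries the result over to element representations \cite[\S6.1]{KM24}, and translates the prehereditary property of $\cM$ into these terms \cite[\S9.2]{KM24}. An op is then built from a monoid by induction, starting from connected two-level graphs. The prehereditary property and the graph description come from \cite{KM26}. The proof below uses only definitions from these two papers. It needs no bimodules, coend calculus or graphs, and no induction on graphs.

\subsection{Results and constructions}
A multiplicative arithmetic function is determined by its values on prime powers. Convolution preserves such functions, since a factorization of a product of coprime numbers splits uniquely into factorizations of each. We follow this pattern in three steps.
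\begin{enumerate}
\item The groupoid of factorizations of $\phi\ot\psi$ is the product of those of $\phi$ and of $\psi$ (Proposition~\ref{prop:fact}).
\item Hence convolution is a monoidal product on the strong monoidal functors out of the groupoid of morphisms of $\cM$ (Proposition~\ref{prop:mult}).
\item The axioms for a monoid in this category are the defining relations of $\cM^+$ (Theorem~\ref{thm:main}).
\end{enumerate}
The saving comes from restricting to basic morphisms only at the very end. Connected pairs of morphisms never have to be described, and associativity is checked on ordinary triples of composable morphisms.

\subsection{Connection to earlier work}
The closest antecedents are \cite{KM24,KM26}. The compatibility of plethysm with monoidal extension in step (2) is stated in \cite[\S6.1]{KM24}, where it is derived from the bimodule theory. Reading the relations of a plus construction as monoid axioms underlies the corepresentation theorem of \cite{KM26}, which concerns bimodule monoids. The existence half of step (1) is a form of the result of \cite{KM26} that $\cM$ is prehereditary if $\cM^+$ is a Feynman category. We prove it directly, by evaluating one op.

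The product is an instance of Day convolution \cite{Day70}. The conclusion of step (1) is the condition that defines monoidal decomposition spaces in the work of G\'alvez-Carrillo, Kock and Tonks \cite[\S9]{GKT18}, where it yields incidence bialgebras. It is also the equifibered condition in the definition of $\infty$-properads by Barkan and Steinebrunner \cite{BS22}, who point out the relation to UFCs. Haugseng \cite{Hau17} obtains the composition product for $\infty$-operads from a Day convolution for double $\infty$-categories. Our contribution is the direct proof of step (1) and the resulting short route to the theorem.

\section{Unique factorization and the plus construction}

This section fixes the definitions. Categories are locally small, and the associativity and unit constraints of $\ot$ are suppressed. A \emph{monoidal functor} between symmetric monoidal categories is strong and symmetric. We write $[-,-]_\ot$ for the category of these and their monoidal transformations, and $\cV^\boxtimes$ for the free symmetric monoidal category on $\cV$.

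\subsection{Recollection on UFCs}
Let $\cM$ be a symmetric monoidal category. The groupoid $\cE=\Iso(\cM\downarrow\cM)$ has the morphisms of $\cM$ as objects. Its morphisms are the pairs of isomorphisms $(\sigma,\tau)\colon f\to\tau f\sigma^{-1}$. Likewise, the composable pairs
\[
(f,g)=(X\xrightarrow{f}Y\xrightarrow{g}Z)
\]
form a groupoid $\cE_2$ whose morphisms are triples $(\sigma,\tau,\upsilon)$ of isomorphisms out of $X,Y,Z$. Both groupoids are symmetric monoidal under $\ot$.

\begin{definition}[{\cite[\S9.1]{KM24}}]
The category $\cM$ is a \emph{UFC} if its slices are essentially small and $\ot$ induces equivalences $\cV^\boxtimes\simeq\Iso(\cM)$ and $\cP^\boxtimes\simeq\cE$, for a groupoid $\cV$ of \emph{basic objects} and a groupoid $\cP$ of \emph{basic morphisms}. A \emph{Feynman category} is a UFC whose basic morphisms are the morphisms with basic target.
\end{definition}

We regard $\cP$ as a full subgroupoid of $\cE$ closed under isomorphism. In the notation of \cite{KM24}, $\cE=\el(\rho_\cM)$ and $\cP=\el(\nu_\cM)$.

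Every object and every morphism of a UFC has a finite set of basic factors, and isomorphisms induce bijections of these sets. Call the basic factors of an object its \emph{letters}. The letters of the source and of the target of $\phi$ are its \emph{inputs} and \emph{outputs}, collectively its \emph{legs}. Each leg belongs to exactly one basic factor of $\phi$, and the isomorphisms of $\cE$ respect this.

An isomorphism $a_1\ot\dots\ot a_n\to b_1\ot\dots\ot b_n$ in $\Iso(\cM)$ or in $\cE$ \emph{moves} a basic factor or leg of $a_i$ if it sends it to some $b_j$ with $j\neq i$. By freeness:
\begin{itemize}
\item[(F)] An isomorphism that moves no basic factor is the tensor product of unique isomorphisms $a_i\to b_i$.
\end{itemize}
In a Feynman category each basic morphism has one output. Sorting the basic factors of a morphism by their outputs and applying (F) to the target gives the usual hereditary axiom:
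\begin{itemize}
\item[(H)] In a Feynman category, every morphism to $b_1\ot\dots\ot b_n$, $n\geq0$, has the form $(\Gamma_1\ot\dots\ot\Gamma_n)\theta$, where $\theta$ is invertible and $\Gamma_i$ has target $b_i$.
\end{itemize}

\begin{lemma}\label{lem:legs}
In a UFC every basic morphism has a leg. Consequently, $\id_\one$ is the only endomorphism of $\one$, and an isomorphism in $\cE$ that moves no leg is a tensor product.
\end{lemma}
\begin{proof}
For basic $r$, the symmetry of $r\ot r$ in $\cE$ exchanges two factors, so it is not the identity. If $r$ had no legs, both components of this symmetry would be automorphisms of objects without letters, hence identities. This proves the first claim. An endomorphism of $\one$ therefore has no basic factors, so it is invertible, and thus equals $\id_\one$. The last claim follows from (F), since a factor moves together with its legs.
\end{proof}

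\subsection{The plus construction}
We use the definition by generators and relations from \cite{KM26}. It is written there in terms of words of morphisms, with inverted generators $\mu$ that identify each word with its tensor product. We make this identification from the start.

\begin{definition}
The symmetric monoidal category $\cM^+$ is obtained from $(\cE,\ot)$ by adjoining a morphism $\gamma_{f,g}\colon f\ot g\to gf$ for each $(f,g)\in\cE_2$, subject to three relations.
\begin{enumerate}
\item \emph{Equivariance:} $\gamma_{f,g}$ is natural in $(f,g)\in\cE_2$.
\item \emph{Interchange:} $\gamma_{f\ot f',g\ot g'}$ is the exchange of $f'$ and $g$ followed by $\gamma_{f,g}\ot\gamma_{f',g'}$, and $\gamma_{\id_\one,\id_\one}$ is the identity.
\item \emph{Associativity:} $\gamma_{gf,h}(\gamma_{f,g}\ot\id_h)=\gamma_{f,hg}(\id_f\ot\gamma_{g,h})$.
\end{enumerate}
An \emph{$\cM^+$-op} in a symmetric monoidal category $\cC$ is an object of $[\cM^+,\cC]_\ot$.
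\end{definition}

\begin{nota}
For a monoidal functor $A\colon\cE\to\cC$, we write $a\ot a'\mapsto aa'$ for the isomorphism $A(f)\ot A(f')\to A(f\ot f')$, and $e$ for the isomorphism $\one\to A(\id_\one)$. The variables are placeholders for tensor factors. A formula using each variable once denotes a composite in $\cC$, and a change in their order denotes the symmetry.
\end{nota}

By the definition, an $\cM^+$-op is a monoidal functor $A\colon\cE\to\cC$ together with maps $\gamma\colon A(f)\ot A(g)\to A(gf)$ such that
\begin{gather}
\gamma\text{ is natural in }(f,g)\in\cE_2,\tag{P1}\label{P1}\\
\gamma(aa',bb')=\gamma(a,b)\,\gamma(a',b'),\qquad\gamma(e,e)=e,\tag{P2}\label{P2}\\
\gamma(\gamma(a,b),c)=\gamma(a,\gamma(b,c)).\tag{P3}\label{P3}
\end{gather}
A morphism of ops is a monoidal transformation on $\cE$ that commutes with $\gamma$.

\section{Factorizations}

From now on, $\cM$ is a UFC such that $\cM^+$ is a Feynman category. This section contains all of the combinatorics in the proof.

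\begin{definition}
The groupoid $\Fact(\phi)$ consists of the pairs $(f,g)\in\cE_2$ with $gf=\phi$ and the morphisms $(\id,\tau,\id)$ between them, which we abbreviate to $\tau$. It is essentially small because the slices of $\cM$ are.
\end{definition}

\begin{prop}\label{prop:fact}
For all $n\geq0$, the tensor product is an equivalence
\[
\Fact(\phi_1)\times\dots\times\Fact(\phi_n)\longrightarrow\Fact(\phi_1\ot\dots\ot\phi_n).
\]
For $n=0$ this says that $\Fact(\id_\one)$ is equivalent to a point.
\end{prop}

\begin{proof}
\emph{An op of colorings.}
Let $K(\phi)$ be the set of colorings of the legs of $\phi$ by $\{1,\dots,n\}$ that are constant on each basic factor. We write them as pairs $(x,y)$, where $x$ colors the inputs and $y$ the outputs. The \emph{block coloring} of $\psi_1\ot\dots\ot\psi_n$ gives the legs of $\psi_i$ the color $i$. Sorting factors by color shows that every element of $K(\phi)$ is induced from a block coloring by an isomorphism $\phi\cong\bigotimes\psi_i$.

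Let $(x,y)\in K(f)$ and $(y,z)\in K(g)$ be induced by $f\cong\bigotimes f_i$ and $g\cong\bigotimes g_i$. The resulting isomorphism from the target of $\bigotimes f_i$ to the source of $\bigotimes g_i$ moves no letter. By (F) it is a tensor product, which we absorb into the $g_i$. This gives
\begin{equation}\label{eq:split}
(\sigma,\tau,\upsilon)\colon(f,g)\xrightarrow{\ \sim\ }\bigotimes_i(f_i,g_i)\quad\text{in $\cE_2$, inducing $x,y,z$.}
\end{equation}
In particular $(x,z)\in K(gf)$. So we have partial maps
\[
\gamma\colon K(f)\times K(g)\rightharpoonup K(gf),\qquad\gamma((x,y),(y,z))=(x,z),
\]
undefined when the two middle colorings differ. They satisfy \eqref{P1} and \eqref{P2}, since the rule is applied letter by letter. Both sides of \eqref{P3} send $((w,x),(x,y),(y,z))$ to $(w,z)$ and are otherwise undefined. Thus $K$ is an $\cM^+$-op in sets and partial maps, with the product of sets as tensor product.

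\emph{Essential surjectivity.}
The generators of $\cM^+$ preserve constant colorings, so all of its morphisms do. Hence any $\Gamma_1\ot\dots\ot\Gamma_n$ takes the block coloring to the block coloring. Now let $gf=\bigotimes\phi_i$. By (H) we have $\gamma_{f,g}=(\bigotimes\Gamma_i)\theta$, and $K(\theta)$ is a bijection. So the block coloring of $\bigotimes\phi_i$ is a value $\gamma((x,y),(y,z))$. In the corresponding isomorphism \eqref{eq:split}, the outer part $(\sigma,\upsilon)\colon\bigotimes\phi_i\to\bigotimes g_if_i$ moves no leg. By Lemma~\ref{lem:legs} it is a tensor product of isomorphisms $(\sigma_i,\upsilon_i)\colon\phi_i\to g_if_i$. Then $(f_i\sigma_i,\upsilon_i^{-1}g_i)\in\Fact(\phi_i)$, and $\tau$ is an isomorphism from $(f,g)$ to their tensor product.

\emph{Full faithfulness.}
Let $(f_i,g_i)$ and $(f_i',g_i')$ be factorizations of $\phi_i$, and let $\tau\colon\bigotimes(f_i,g_i)\to\bigotimes(f_i',g_i')$ be a morphism in $\Fact(\bigotimes\phi_i)$. Let $S$ be the tensor product of the letters moved by $\tau$. The basic factors moved by $(\id,\tau)\colon\bigotimes f_i\to\bigotimes f_i'$ have no inputs, and their outputs are exactly the letters of $S$. Together they give a morphism $\one\to S$. In the same way, the factors of $\bigotimes g_i$ moved by $(\tau,\id)$ give a morphism $S\to\one$. The composite is $\id_\one$ by Lemma~\ref{lem:legs}, so essential surjectivity for $n=0$ gives $S\cong\one$.

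Thus $\tau$ moves nothing, and $\tau=\bigotimes\tau_i$ for unique $\tau_i$. By Lemma~\ref{lem:legs}, $(\id,\tau)$ and $(\tau,\id)$ are tensor products of isomorphisms $f_i\to f_i'$ and $g_i\to g_i'$. By the uniqueness in (F), these are $(\id,\tau_i)$ and $(\tau_i,\id)$. So each $\tau_i$ is a morphism $(f_i,g_i)\to(f_i',g_i')$.
\end{proof}

\section{Plethysm}

We now sum over factorizations, first for arbitrary functors on $\cE$ and then for monoidal ones. The condition on the target is the one in force in \cite{KM24}, limited to the colimits that occur.

\begin{as}\label{as:target}
The symmetric monoidal category $\cC$ has colimits over small groupoids, and $\ot$ preserves them in each variable.
\end{as}

\subsection{Element plethysm as convolution}

\begin{definition}
The \emph{element plethysm} of $A,B\colon\cE\to\cC$ is
\begin{equation}\label{eq:conv}
(A\epl B)(\phi)=\colim_{(f,g)\in\Fact(\phi)}A(f)\ot B(g).
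\end{equation}
We write $a\ot b\mapsto[a,b]$ for the maps into the colimit. An isomorphism $(\sigma,\upsilon)$ of $\cE$ acts by $[a,b]\mapsto[A(\sigma,\id)a,\,B(\id,\upsilon)b]$.
\end{definition}

This is the product of \cite[\S3.3]{KM24}, where the colimit is taken in two stages: over each component of $\Fact(\phi)$, and then over the set of components.

Every morphism of $\cE_2$ is a composite of some $(\id,\tau,\id)$ and some $(\sigma,\id,\upsilon)$. Compatibility with the first kind is the cocone condition in \eqref{eq:conv}, and compatibility with the second kind is naturality in $\phi$. Hence:
\begin{itemize}
\item[(U)] Composing with $[-,-]$ identifies natural transformations $A\epl B\Rightarrow C$ with families $A(f)\ot B(g)\to C(gf)$ natural in $(f,g)\in\cE_2$.
\end{itemize}

By Assumption~\ref{as:target}, a map out of any iterated product formed with $\ot$ and $\epl$ is determined by its values on bracket expressions. In particular, maps out of $((A\epl B)\epl C)(\phi)$ and maps out of $(A\epl(B\epl C))(\phi)$ are the same data. Both are families of maps out of $A(f)\ot B(g)\ot C(h)$, for $hgf=\phi$, that are invariant under isomorphisms of the two intermediate objects. This gives a natural associator
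\begin{equation}\label{eq:assoc}
[[a,b],c]\longmapsto[a,[b,c]].
\end{equation}
Both paths of the pentagon send $[[[a,b],c],d]$ to $[a,[b,[c,d]]]$.

Let $I(\phi)$ be $\one$ for invertible $\phi$ and the initial object otherwise. Only factorizations $(f,g)$ with $f$ invertible contribute to $(I\epl A)(\phi)$, and each is uniquely isomorphic to $(\id,\phi)$. So $a\mapsto[1,a]$ is an isomorphism $A\cong I\epl A$, and likewise $a\mapsto[a,1]$ is an isomorphism $A\cong A\epl I$. The triangle axiom is \eqref{eq:assoc} with $b=1$. Thus $([\cE,\cC],\epl,I)$ is a monoidal category.

\begin{prop}\label{prop:mult}
This monoidal structure lifts to $[\cE,\cC]_\ot$. For monoidal $A$ and $B$, the structure isomorphisms of $A\epl B$ are
\begin{equation}\label{eq:mult}
[a,b]\,[a',b']=[aa',bb'],\qquad e=[e,e].
\end{equation}
\end{prop}
\begin{proof}
The first formula describes the composite
\begin{align*}
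(A\epl B)(\phi)\ot(A\epl B)(\phi')
&\cong\colim_{\Fact(\phi)\times\Fact(\phi')}A(f)\ot B(g)\ot A(f')\ot B(g')\\
&\cong\colim_{\Fact(\phi)\times\Fact(\phi')}A(f\ot f')\ot B(g\ot g')\\
&\cong(A\epl B)(\phi\ot\phi').
\end{align*}
The three steps use Assumption~\ref{as:target}, the monoidality of $A$ and $B$, and Proposition~\ref{prop:fact} for $n=2$. The case $n=0$ shows that $[e,e]$ is invertible.

Naturality, associativity and unitality of \eqref{eq:mult} hold because they hold in each entry of the bracket. Since $[-,-]$ is natural on $\cE_2$, the symmetry of $\phi\ot\phi'$ takes $[aa',bb']$ to $[a'a,b'b]$. So $A\epl B$ is a monoidal functor. Formula \eqref{eq:mult} also shows that $\epl$ takes monoidal transformations to monoidal transformations.

A morphism $\phi$ is invertible exactly when $(\id,\phi)\cong(\phi,\id)$ in $\Fact(\phi)$. By Proposition~\ref{prop:fact}, $\phi\ot\phi'$ is therefore invertible exactly when $\phi$ and $\phi'$ are. So $I$ is a monoidal functor.

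Finally, the constraints are monoidal transformations. The associator takes
\[
[[a,b],c]\,[[a',b'],c']=[[aa',bb'],cc']\quad\text{to}\quad[aa',[bb',cc']]=[a,[b,c]]\,[a',[b',c']].
\]
For the unit constraints, $[1,a][1,a']=[1,aa']$ and $[a,1][a',1]=[aa',1]$. All three preserve $e$.
\end{proof}

\subsection{Basic element plethysm}
A \emph{basic element representation} is a functor $D\colon\cP\to\cC$. Since $\cE\simeq\cP^\boxtimes$, restriction is an equivalence
\begin{equation}\label{eq:res}
[\cE,\cC]_\ot\xrightarrow{\ \sim\ }[\cP,\cC].
\end{equation}
Its inverse is the \emph{horizontal extension} $D\mapsto D^\ot$, with $D^\ot|_\cP=D$ and $D^\ot(\bigotimes p_i)\cong\bigotimes D(p_i)$ for basic $p_i$.

\begin{definition}
The \emph{basic element plethysm} is the monoidal structure on $[\cP,\cC]$ obtained by transporting that of Proposition~\ref{prop:mult} along \eqref{eq:res}. Its unit is $I|_\cP$ and its product is
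\[
D_1\bepl D_2=(D_1^\ot\epl D_2^\ot)|_\cP.
\]
\end{definition}

\begin{rmk}
This is the monoidal category of \cite[\S6.1]{KM24}. The Kan extension used there computes \eqref{eq:conv} at basic $\phi$. Its associator is likewise that of $\epl$, read through the isomorphism $(D_1\bepl D_2)^\ot\cong D_1^\ot\epl D_2^\ot$ that shuffles factors as in \eqref{eq:mult}.

We treat $\id_\one$ as the empty tensor product instead of deleting it as in \cite[\S9.2]{KM24}. This does not change $\cP$. It must be admitted in factorizations for the unit constraints to exist at basic morphisms without inputs or without outputs.
\end{rmk}

\section{Plethysm monoids and plus constructions}

It remains to compare \eqref{eq:assoc} and \eqref{eq:mult} with the relations of $\cM^+$.

\subsection{The correspondence}

\begin{thm}[Kaufmann--Monaco]\label{thm:main}
Let $\cM$ be a UFC such that $\cF=\cM^+$ is a Feynman category, and let $\cC$ satisfy Assumption~\ref{as:target}. Then $[\cF,\cC]_\ot$ is equivalent to the category of non-unital monoids in $([\cP,\cC],\bepl)$. For each $D\colon\cP\to\cC$, the equivalence gives a bijection between the $\cF$-ops extending $D^\ot$ and the associative multiplications $D\bepl D\Rightarrow D$.
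\end{thm}
\begin{proof}
Fix $A\in[\cE,\cC]_\ot$. By (U), the formula
\begin{equation}\label{eq:corr}
m[a,b]=\gamma(a,b)
\end{equation}
is a bijection between natural transformations $m\colon A\epl A\Rightarrow A$ and families $\gamma$ satisfying \eqref{P1}. By \eqref{eq:mult}, $m$ is monoidal exactly when \eqref{P2} holds. By \eqref{eq:assoc}, $m$ is associative exactly when \eqref{P3} holds. By (U) again, a monoidal transformation commutes with $m$ exactly when it commutes with $\gamma$.

So $[\cF,\cC]_\ot$ is isomorphic to the category of non-unital monoids in $([\cE,\cC]_\ot,\epl)$. Both claims follow, because the equivalence \eqref{eq:res} carries $\epl$ and its associator to $\bepl$ and its associator.
\end{proof}

The two directions of \eqref{eq:corr} are the two constructions of \cite[\S9.3]{KM24}. An op gives the multiplication assembled from its maps $\gamma$ with $gf$ basic. A monoid $D$ gives the op whose value on such a generator is the composite
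\[
D^\ot(f)\ot D^\ot(g)\longrightarrow(D\bepl D)(gf)\longrightarrow D(gf).
\]

\begin{cor}
A unit for the monoid corresponding to an op $(A,\gamma)$ is the same as a family $u_\sigma\colon\one\to A(\sigma)$, natural in the invertible objects $\sigma$ of $\cE$ (that is, the isomorphisms of $\cM$), such that
\[
u_{\sigma\ot\sigma'}=u_\sigma u_{\sigma'},\qquad u_{\id_\one}=e,\qquad\gamma(u_{\id},a)=a=\gamma(a,u_{\id}).
\]
\end{cor}
\begin{proof}
Naturality and the first two equations say that $u$ is a morphism $I\Rightarrow A$ in $[\cE,\cC]_\ot$. By \eqref{eq:corr}, the remaining equations are the unit laws. Now apply \eqref{eq:res}.
\end{proof}

\subsection{An example}

\begin{specialcase}[Operads]
Let $\cM$ be the category of finite sets under disjoint union. The basic morphisms are the maps $S\to\ast$, so a basic element representation is a species. The groupoid $\Fact(S\to\ast)$ consists of the maps $f\colon S\to T$ and the bijections of $T$. Hence
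\[
(D_1\bepl D_2)(S)=\coprod_{k\geq0}\Big(\coprod_{f\colon S\to\{1,\dots,k\}}\ \bigotimes_{t=1}^kD_1(f^{-1}(t))\Big)\ot_{\Sigma_k}D_2(k).
\]
This is the substitution product, and Theorem~\ref{thm:main} is the description of operads as monoids for it.
\end{specialcase}

\end{document}
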